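\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\Ext}{\mathcal E}
\newcommand{\Fatou}{\mathcal F}
\newcommand{\Julia}{\mathcal J}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Herman rings and three critical values]{A short proof that rational maps with at most three critical values have no Herman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fu, Su and Yang that a rational map with a Herman ring has at least four critical values. It rests on the argument principle and the Schwarz lemma.
\end{abstract}


\maketitle

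%-------------------------------------------------------------------
\section{Introduction}

A rational map $f:\EC\to\EC$ with $\deg f\geq 2$ divides the sphere into the Fatou set $\Fatou(f)$, where the family of iterates is locally normal, and its complement, the Julia set $\Julia(f)$. A \textit{Herman ring} is a doubly connected periodic component of $\Fatou(f)$ on which the first return map is conformally conjugate to an irrational rotation. The first examples were found by Herman \cite{Her79}, and Shishikura \cite{Shi87} obtained rings of all periods by quasiconformal surgery.

A map with too little branching cannot have such a ring. This was shown for quadratic maps by Shishikura \cite{Shi87}, for the maps $z\mapsto 1+1/(\omega z^d)$ by Bam\'on and Bobenrieth \cite{BB99}, and for all maps with two critical points by Milnor \cite[Appendix A]{Mil00}. For maps with three critical values, Hu and Xiao \cite{HX19} excluded rings of period at most three, and rings of every period when the map is regularly ramified. The general case was settled recently by Fu, Su and Yang. The purpose of this note is to give a simpler proof of their result.

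\begin{main}[Fu--Su--Yang \cite{FSY26}]
If a rational map of degree at least two has no more than three critical values, then none of its Fatou components is a Herman ring.
\end{main}

The number three cannot be increased, because there are cubic maps with Herman rings \cite{Her79}, \cite{Shi87}, and a cubic map has at most four critical values.

The proof in \cite{FSY26} produces two nested disks $U\subset V$, bounded by invariant curves in the rings, and an iterate $G$ which maps $V$ conformally onto the exterior of $U$. Most of the work goes into showing that this is impossible. For this, the forward images of $U$ are removed from $V$ one at a time, three cases are distinguished at each stage, and the resulting multiply connected domains are compared through the lengths of their closed hyperbolic geodesics.

We exclude the same configuration by looking at fixed points. The argument principle gives $G$ two fixed points in $V$. No curve in the $G$-orbit of $\partial V$ separates them, since otherwise $\partial V$ would do so too. Hence they lie in a common domain which $G^{-1}$ maps into itself, and the Schwarz lemma forces $G$ to have finite order. This replaces the inductive construction, the case analysis and the geodesics. In particular, no conformal invariant of multiply connected domains is needed. We also reach the configuration more directly, by pulling back one minimal disk, so that the orientation-reversing steps of the cycle need not be counted or ordered.

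The reduction to nested disks is the idea of Fu, Su and Yang. The first paragraph of the proof of Lemma \ref{lem:pullback} is their argument for \cite[Lemma 2.1]{FSY26}, the statement of Lemma \ref{lem:nested} is essentially \cite[Lemma 2.3]{FSY26}, and our minimal disk is a counterpart of their maximal one. What is new is the proof of Lemma \ref{lem:nested}. The use of inverse branches on the pieces cut out by invariant curves goes back to Shishikura, see \cite[Appendix A]{Mil00}. No result of these papers is assumed below.

Other criteria for the absence of Herman rings can be found in \cite{Yan17} and in the survey \cite{CGN25}.

%-------------------------------------------------------------------
\section{Proof of the Main Theorem}

Throughout this section, $f$ is a rational map with $\deg f\geq 2$ which has a cycle of Herman rings $H_0,\ldots,H_{p-1}$ of exact period $p\geq1$. Indices are read modulo $p$. After a M\"obius conjugation, $\infty$ is a critical point of $f$. As $f$ is injective on each ring, the rings lie in $\C$.

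Let $\gamma_0\subset H_0$ be one of the invariant circles of the rotation $f^p|_{H_0}$, and put $\gamma_i:=f^i(\gamma_0)\subset H_i$. These $p$ disjoint analytic Jordan curves are called the \emph{core curves}. We choose $\gamma_0$ so that they contain no critical value of $f$; this rules out only finitely many circles. A \emph{side} is a component of $\EC\setminus\gamma_i$ for some $i$. If $U$ is a bounded side, then $\Ext(U):=\EC\setminus\overline U$ denotes the opposite side. The following facts are immediate from the definition of a Herman ring.
\begin{itemize}
\item[(a)] $f:\gamma_i\to\gamma_{i+1}$ is a homeomorphism, and $\gamma_i$ contains no periodic point.
\item[(b)] Every side meets $\Julia(f)$, since it contains a boundary component of a ring.
\item[(c)] $f^p$ preserves each of the two components of $H_i\setminus\gamma_i$.
\end{itemize}
We say that a side is \emph{light} if it contains at most one critical value of $f$, and \emph{heavy} otherwise.

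\begin{lem}\label{lem:pullback}
For every light side $S$, there are a bounded heavy side $V$ and an integer $k\geq1$ such that $f^k$ maps $V$ conformally onto $S$.
\end{lem}

\begin{proof}
Let $\partial S=\gamma_{i+1}$, and let $S_1$ be the component of $f^{-1}(S)$ which has $\gamma_i$ among its boundary curves. The proper map $f:S_1\to S$ has at most one critical value, so the Riemann--Hurwitz formula gives $\chi(S_1)\geq1$. Hence $\gamma_i$ is the only boundary curve, and $S_1$ is a side. By (a), the degree of $f:S_1\to S$ is one. Thus $S_1$ omits the critical point $\infty$ and is bounded.

If $S_1$ is light, we pull it back in the same way to a bounded side $S_2$, and so on. If this never stopped, some side would occur twice, and an iterate of $f$ would map it onto itself. By Montel's theorem it would lie in $\Fatou(f)$, contrary to (b). So some $S_k$ is heavy, and we take $V:=S_k$.
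\end{proof}

The next lemma is classical. See \cite{FF87} for two fixed points; the other case is Cartan's uniqueness theorem. We recall the proof.

\begin{lem}\label{lem:schwarz}
Let $g$ be a holomorphic self-map of a bounded domain $\Omega\subset\C$, with a fixed point $a$. If $g'(a)=1$, or if $g$ has a second fixed point $b\neq a$, then $g^n=\id$ for some $n\geq1$.
\end{lem}

\begin{proof}
Take a universal covering $\pi:\D\to\Omega$ with $\pi(0)=a$, and lift $g$ to $h:\D\to\D$ with $h(0)=0$. If $g'(a)=1$, then $h'(0)=1$, and $h=\id$ by the Schwarz lemma. In the other case, $h$ maps the fiber $\pi^{-1}(b)$ into itself. Since $|h(z)|\leq|z|$, it also maps the finite set of points of least modulus in this fiber into itself. These points are nonzero, so by the Schwarz lemma $h$ is a rotation, and its order is finite.
\end{proof}

\begin{lem}\label{lem:nested}
If $U\subset V$ are bounded sides and $k\geq1$, then $G:=f^k$ does not map $V$ conformally onto $\Ext(U)$.
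\end{lem}

\begin{proof}
Suppose that it does, so that $G(\partial V)=\partial U$. If $U=V$, then $p$ divides $k$, and $G(V)=\Ext(V)$ contradicts (c). Therefore $\partial U\subset V$.

\smallskip
\emph{Step 1: $G$ has two fixed points in $V$.}
The loop $G|_{\partial V}$ can be contracted within $V$ to a point $w$. Hence $z-G(z)$ has the same winding number about $0$ along $\partial V$ as $z-w$, namely one. It has exactly one pole in $V$, which is simple. By the argument principle, it has two zeros $a,b\in V$, counted with multiplicity. If $a=b$, then $G'(a)=1$.

\smallskip
\emph{Step 2: The orbit of $\partial V$ does not separate them.}
The set
\[
 \Gamma:=\bigcup_{n\geq0}G^n(\partial V)
\]
is a union of core curves which $G$ permutes cyclically, and $a,b\notin\Gamma$ by (a). Assume that one of these curves $\gamma$ separates $a$ from $b$. Then $\gamma$ meets the connected set $V$. As distinct core curves are disjoint, $\gamma$ lies in $V$, and so does its bounded side $D$. Exactly one of $a,b$ belongs to $D$. Since $G$ is injective on $V$ and fixes both points, exactly one of them belongs to $G(D)$, which is a side of $G(\gamma)$. So $G(\gamma)$ also separates $a$ from $b$. Going around the cycle, we find that $\partial V$ separates $a$ from $b$, which is false.

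If finitely many disjoint compact sets each fail to separate two points of the sphere, then so does their union (Janiszewski's theorem, see \cite[\S1.1]{Pom92}). Thus $a$ and $b$ lie in the same component $\Omega$ of $\EC\setminus\Gamma$.

\smallskip
\emph{Step 3: $G$ has finite order.}
The domain $\Omega$ avoids $\partial V\cup\partial U$ and contains the point $a=G(a)\in V\cap\Ext(U)$. Hence $\Omega\subset V\cap\Ext(U)$. In particular, $\Omega$ is bounded and $g:=(G|_V)^{-1}$ is defined on it. The set $g(\Omega)$ is connected, contains $a$, and avoids $\Gamma$ because $G(\Gamma)=\Gamma$. So $g(\Omega)\subset\Omega$. Now $g$ fixes $a$ and $b$, and $g'(a)=1$ if $a=b$. Lemma \ref{lem:schwarz} gives $g^n=\id$ on $\Omega$ for some $n\geq1$. Then $f^{kn}=G^n=\id$ on $\Omega$, which contradicts $\deg f\geq2$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $f$ be as above, and suppose that it has at most three critical values. Then every core curve has a light side. By Lemma \ref{lem:pullback}, bounded heavy sides exist. Let $U$ be one which is minimal under inclusion. The side $\Ext(U)$ is light, so Lemma \ref{lem:pullback} provides a bounded heavy side $V$ and a conformal isomorphism
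\[
 f^k:V\to\Ext(U),\qquad k\geq1.
\]
Of the two or more critical values in $V$, at most one lies outside $U$. Thus the bounded Jordan disks $U$ and $V$ intersect. Their boundaries are equal or disjoint, so one disk contains the other, and $U\subset V$ by minimality. This contradicts Lemma \ref{lem:nested}.
\end{proof}

%-------------------------------------------------------------------
\end{document}
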